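\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The sharp range of Strichartz estimates on cones]{The sharp range of Strichartz estimates for the Klein-Gordon and Dirac equations in a conical singular space}
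\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the metric cone over a closed Riemannian manifold, and let $\LL$ be any self-adjoint extension of $\Delta_g+V$ on a vector bundle over $X$, where $V$ is measurable and $|V|\le Mr^{-2}$. We assume no smallness, positivity or homogeneity. We prove that the global Strichartz estimates for the Klein-Gordon equation, endpoint included, hold uniformly in the mass below the critical Sobolev exponent of $\LL$, and fail above it. For homogeneous potentials we find necessary and sufficient conditions on the exponents, for every self-adjoint extension. We deduce the exact range of Strichartz estimates for the Dirac equation on every cone over a closed spin manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Ben-Artzi, Cacciafesta, de Suzzoni and Zhang \cite{BCSZ} proved Strichartz estimates for the Klein-Gordon equation with an inverse-square potential on a metric cone. In this paper we prove the endpoint missing from their theorem, remove its structural hypotheses, and identify what determines the range of exponents.

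\subsection{The setting and motivations}
Let $n\ge2$, let $(Y,h)$ be a closed Riemannian manifold of dimension $n-1$, and let $X=(0,\infty)_r\times Y$ carry the metric $g=dr^2+r^2h$. Fix a Hermitian vector bundle over $Y$ with a smooth unitary connection, and pull both back to $X$. All functions are sections of this bundle. The nonnegative connection Laplacians of $X$ and $Y$ are related by
\[
\Delta_g=-\partial_r^2-\frac{n-1}r\partial_r+\frac{\Delta_h}{r^2}.
\]
The trivial line bundle gives the scalar Laplacian, and other line bundles with connection give scaling-critical magnetic fields. Let $V$ be a measurable field of Hermitian endomorphisms with
\begin{equation}\label{V}
|V(r,y)|\le Mr^{-2}
\end{equation}
for some $M$. A \emph{realization} $\LL$ of $\Delta_g+V$ is any self-adjoint extension of this operator from $C_c^\infty(X)$. It need not be bounded below. We study
\begin{equation}\label{KG}
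\partial_t^2u+\LL u+m^2u=F,\qquad u(0)=u_0,\quad\partial_tu(0)=u_1.
\end{equation}
Since $\LL$ may have bound states, we project with $\Pi=\one_{(0,\infty)}(\LL)$. Functions of $\sqrt\LL$ and of $\A_m=\sqrt{m^2+\LL}$ are defined on the range of $\Pi$ and extended by zero.

The inverse-square decay in \eqref{V} is the borderline for Strichartz estimates \cite{GVV}. On $\R^n$, the wave and Schr\"odinger equations were treated by Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST1,BPST2}. Their second paper allows non-homogeneous potentials under two positivity conditions, one of which involves $\partial_r(rV)$. See also \cite{BM}, and \cite{Mi} for the Schr\"odinger equation at the critical Hardy constant. The Klein-Gordon equation on $\R^n$ was studied in \cite{LSS}, and in \cite{GYZZ} with planar critical electromagnetic fields. On general cones of dimension $n\ge3$, Zhang and Zheng \cite{ZZ1,ZZ2} treated the Schr\"odinger and wave equations, and Jia and Zhang \cite{JZ2} treated electromagnetic waves under a non-focusing condition on $Y$. These papers on cones, like \cite{BCSZ}, assume that
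\begin{itemize}
\item[(H1)] $V=V_0(y)r^{-2}$ with $V_0$ smooth;
\item[(H2)] $P:=\Delta_h+V_0+(n-2)^2/4$ has least eigenvalue $\nu_0^2$ with $\nu_0>0$;
\item[(H3)] $\LL$ is the Friedrichs extension.
\end{itemize}

One reason to drop these assumptions is the Dirac equation, which was the motivation of \cite{BCSZ}. The square of a self-adjoint Dirac operator on a cone acts on a bundle, and it can violate both (H2) and (H3). Strichartz estimates for Dirac operators on cones have been obtained in symmetric geometries: spherically symmetric manifolds \cite{BCSZ2}, two-dimensional cones \cite{DYZ}, and the Aharonov-Bohm field \cite{CDYZ}.

\subsection{Strichartz estimates for the Klein-Gordon equation}
We write $\delta=\delta(p)=\frac12-\frac1p$, $\tilde\delta=\delta(\tilde p)$, and $L^qL^p=L^q(\R;L^p(X))$.

\begin{definition}
For $0\le\theta\le1$, the set $\Lambda_{s,\theta}$ consists of the pairs $(q,p)\in[2,\infty]\times[2,\infty)$ with
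\[
\frac2q\le(n-1+\theta)\delta,\qquad s=(n+\theta)\delta-\frac1q .
\]
\end{definition}

These are the Euclidean admissible pairs. In the scalar case with $n\ge3$ and $m=1$, under (H1)--(H3), the main theorem of \cite{BCSZ} states that
\begin{equation}\label{old}
\|\Pi u\|_{L^qL^p}\lesssim\|\A_1^su_0\|_{L^2}+\|\A_1^{s-1}u_1\|_{L^2}+\|F\|_{L^{\tilde q'}L^{\tilde p'}}
\end{equation}
for $(q,p)\in\Lambda_{s,\theta}$ and $(\tilde q,\tilde p)\in\Lambda_{1-s,\tilde\theta}$ with $n\delta,n\tilde\delta<1+\nu_0$, provided that $q>2$ or $V=0$. For $q=2$ and $V\ne0$ it estimates only a negative order derivative of $u$, and its authors point out that this endpoint was missing on $\R^n$ as well.

For a general realization, the role of $\nu_0$ is taken by the following exponent.

\begin{definition}
The \emph{critical exponent} $p_\LL\in[2,\infty]$ is the supremum of the $p\in[2,\infty)$ for which the Bernstein inequality
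\begin{equation}\tag{$B_p$}
\|\one_{[\lambda,2\lambda]}(\sqrt\LL)\|_{L^2\to L^p}\le C\lambda^{n\delta},\qquad\lambda>0,
\end{equation}
holds for some $C$.
\end{definition}

Condition $(B_p)$ is the Sobolev inequality restricted to one dyadic band of frequencies. It does not involve time. Our main result says that it is the only obstruction.

\begin{theorem}\label{main}
Let $n\ge2$, let $V$ satisfy \eqref{V}, and let $\LL$ be any realization of $\Delta_g+V$.

$\mathrm{(i)}$ If $(q,p)\in\Lambda_{s,\theta}$ and $p<p_\LL$, then, with $C$ independent of $m>0$,
\begin{equation}\label{hom}
\|e^{-it\A_m}\Pi f\|_{L^qL^p}\le Cm^{-\theta\delta}\|\A_m^sf\|_{L^2}.
\end{equation}
If moreover $(\tilde q,\tilde p)\in\Lambda_{\tilde s,\tilde\theta}$ and $\tilde p<p_\LL$, with $\tilde\theta=\theta$ in the case $q=\tilde q=2$, then
\begin{equation}\label{inh}
\Big\|\int_0^te^{-i(t-\tau)\A_m}\A_m^{-s-\tilde s}\Pi F(\tau)\,d\tau\Big\|_{L^qL^p}\le Cm^{-\theta\delta-\tilde\theta\tilde\delta}\|F\|_{L^{\tilde q'}L^{\tilde p'}}.
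\end{equation}
In particular \eqref{old} holds for all $(q,p)\in\Lambda_{s,\theta}$ and $(\tilde q,\tilde p)\in\Lambda_{1-s,\tilde\theta}$ with $p,\tilde p<p_\LL$, including $q=2$.

$\mathrm{(ii)}$ If \eqref{hom} holds uniformly in $m$ for one pair $(q,p)\in\Lambda_{s,\theta}$, then $(B_p)$ holds. Thus it fails whenever $p>p_\LL$.

$\mathrm{(iii)}$ Suppose that $\LL\ge0$ and $\ker\LL=0$. For $(q,p)\in\Lambda_{s,\theta}$ with $p>2$, the uniform estimate \eqref{hom}, the inequality $(B_p)$ and the condition $p<p_\LL$ are equivalent.
\end{theorem}

We locate $p_\LL$ in two cases. The first shows that the whole range of \cite{BCSZ}, together with its endpoint, needs neither homogeneity nor regularity of $V$.

\begin{theorem}\label{hardy}
Let $V$ satisfy \eqref{V}, and suppose that $\Delta_g+V\ge\nu_0^2r^{-2}$ on $C_c^\infty(X)$ for some $\nu_0>0$. For the Friedrichs extension, every $p\in[2,\infty)$ with $n\delta<1+\nu_0$ satisfies $p<p_\LL$.
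\end{theorem}

In the second case we keep homogeneity and drop (H2) and (H3). Let $V=V_0(y)r^{-2}$ with $V_0\in L^\infty(Y)$. Let $\Theta_j$ be an orthonormal eigenbasis of $P$, with eigenvalues $\nu_0^2\le\nu_1^2\le\cdots$, where $\nu_j\in[0,\infty)\cup i(0,\infty)$. If $u\in\Dom\LL$ and $\nu_j^2<1$, then
\begin{equation}\label{exp}
u_j(r):=r^{\frac{n-2}2}\langle u(r,\cdot),\Theta_j\rangle_{L^2(Y)}=b_j^+(u)r^{\nu_j}+b_j^-(u)r^{-\nu_j}+O(r),\qquad r\to0,
\end{equation}
with $\log r$ in place of $r^{-\nu_j}$ if $\nu_j=0$. Call $j$ \emph{singular} if $0<\nu_j<1$ and $b_j^-$ does not vanish identically on $\Dom\LL$. Put
\[
\nu_\LL=\begin{cases}-\max\{\nu_j:\ j\text{ singular}\}&\text{if there is a singular index},\\ \re\nu_0&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{homog}
Let $n\ge2$, let $V_0\in L^\infty(Y)$ be Hermitian, and let $\LL$ be any realization of $\Delta_g+V_0r^{-2}$. Then $n\delta(p_\LL)=\min\{n/2,1+\nu_\LL\}$. For fixed $m>0$ and $(q,p,s)\in[2,\infty]\times[2,\infty)\times\R$, the estimate
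\begin{equation}\label{fixed}
\|e^{-it\A_m}\Pi f\|_{L^qL^p}\lesssim\|\A_m^sf\|_{L^2}
\end{equation}
holds if and only if
\begin{equation}\label{range}
\frac2q\le n\delta<1+\nu_\LL\qquad\text{and}\qquad s\ge\max\Big\{n\delta-\frac1q,\ \delta+\frac1q\Big\}.
\end{equation}
\end{theorem}

Now let $Y$ be spin. Take the spinor bundle of $X$, doubled if $n$ is odd, so that it has a parallel unitary involution $\beta$ anticommuting with Clifford multiplication $c$. After parallel transport along rays, the Dirac operator is
\begin{equation}\label{D0}
\DD_0=c(\partial_r)\Big(\partial_r+\frac{n-1}{2r}-\frac Br\Big).
\end{equation}
Here $B$ is self-adjoint and anticommutes with $c(\partial_r)$, and its eigenvalues are those of the Dirac operator of $Y$ and their negatives \cite{Chou}. Let $\DD$ be a self-adjoint extension of $\DD_0+m\beta$. If $B$ has no eigenvalue in $(-\frac12,\frac12)$, let $\mu_\DD$ be its least positive eigenvalue. Otherwise let $\mu_\DD$ be the least $\mu\in(-\frac12,\frac12)$ such that
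\begin{equation}\label{Dlim}
\lim_{r\to0}r^{\frac{n-1}2-\mu}\langle u(r,\cdot),\Theta\rangle_{L^2(Y)}
\end{equation}
is nonzero for some $u\in\Dom\DD$ and some $\Theta\in\ker(B-\mu)$.

\begin{corollary}\label{dirac}
Let $m>0$ and $(q,p,s)\in[2,\infty]\times[2,\infty)\times\R$. The estimate
\[
\|e^{-it\DD}f\|_{L^qL^p}\lesssim\||\DD|^sf\|_{L^2},\qquad f=\one_{(m,\infty)}(|\DD|)f,
\]
holds if and only if \eqref{range} holds with $1+\nu_\LL$ replaced by $\frac12+\mu_\DD$.
\end{corollary}

\begin{remark}
By \eqref{range}, an estimate with $q=2$ holds for a homogeneous potential exactly when $n\ge3$ and $\nu_\LL>0$. The latter condition is equivalent to (H2) and (H3) together. On the other hand $\nu_\LL>-1$ always, so every realization has a nontrivial range of estimates, however far $V_0$ lies below the Hardy threshold. For a point interaction in $\R^3$ we have $\nu_\LL=-\frac12$, and the restriction is $p<3$.
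\end{remark}

\begin{remark}
The proof of Theorem \ref{main}(i) also covers the wave and Schr\"odinger flows, which are the cases $\kappa=0$ and $\kappa=1$ of \eqref{omega}. With $q=\infty$ it gives $\|\Pi f\|_{L^p}\lesssim\|\LL^{n\delta/2}\Pi f\|_{L^2}$ for $p<p_\LL$. So $p_\LL$ is also the critical exponent of the Sobolev inequality.
\end{remark}

\begin{remark}
We do not decide the single exponent $p=p_\LL$ when $V$ is not homogeneous and $\Pi\ne I$. We do not treat $p=\infty$, or $q=\tilde q=2$ with $\theta\ne\tilde\theta$. The last case does not occur in \eqref{old}, because $q=2$ forces $s>\frac12$.
\end{remark}

The proof has two parts. The first concerns one model operator, for which the difficulty is the presence of conjugate points. We use the scheme of Hassell and Zhang \cite{HZ}, also followed in \cite{ZZ1,ZZ2,BCSZ}: the propagator is cut into pieces that disperse, and different pieces are ordered in time. As in \cite{CT,JZ1,JZ2}, an integral formula for Bessel functions brings in the wave group of $Y$. We make the cut in the integration variable of that formula. Then only the short-time wave group of $Y$ is needed, and the argument works on any bundle.

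The second part is perturbative, in the manner of \cite{RS,BPST1,BM}, but it is carried out one frequency at a time. The usual smoothing estimate with weight $r^{-1}$ can fail for our operators. At frequency one we need only the weight $\jb r^{-1}$. A Carleman inequality bounds a solution by its mass near the tip, and $(B_p)$ shows that this mass is a small fraction of the total. This step uses no sign condition and no description of $\Dom\LL$.

Section \ref{s2} contains the multiplier and Littlewood-Paley estimates. The model is treated in Sections \ref{s3} and \ref{s4}, and local smoothing in Section \ref{s5}. Theorem \ref{main} is proved in Section \ref{s6}, and the other results in Section \ref{s7}.

\section{Spectral multipliers and Littlewood-Paley estimates}\label{s2}

We say that $f$ has \emph{frequency in} $I$ if $f=\one_I(\sqrt\LL)f$. Unmarked norms are $L^2$ norms. We fix a smooth function $\zeta(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. We put $X_l=\{2^{-l}\le r<2^{1-l}\}$ and $X_l^*=X_{l-1}\cup X_l\cup X_{l+1}$.

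If $T_\lambda f=\lambda^{n/2}f(\lambda r,y)$, then $\lambda^{-2}T_\lambda^{-1}\LL T_\lambda$ is a realization with the same constants in \eqref{V} and $(B_p)$. Up to the end of Section \ref{s6}, our estimates depend on $\LL$ only through these constants. An estimate at frequency one therefore gives one at every frequency. This is what ``by scaling'' means below.

On $\{r\ge\epsilon\}$ the geometry and the potential are bounded. For balls $Q$ of small fixed radius centered there, and $2\le p<\infty$, interior elliptic regularity gives
\begin{equation}\label{ell}
\|u\|_{W^{2,p}(Q)}\lesssim_\epsilon\|u\|_{L^p(2Q)}+\|\LL u\|_{L^p(2Q)},\qquad
\|u\|_{L^p(Q)}\lesssim_\epsilon\sum_{i=0}^n\|\LL^iu\|_{L^2(2Q)}.
\end{equation}
The second bound follows by iterating the first with the Sobolev embedding. In particular:
\begin{itemize}
\item[(D)] If $u\in\Dom\LL$, and $\eta$ is smooth, vanishes for small $r$ and has bounded derivatives of order $\le2$, then $\eta u$ is an $H^2$ limit of test sections supported in a fixed set $\{r\ge\epsilon\}$. Hence $\eta u$ is in the domain of every realization, for every potential satisfying \eqref{V}.
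\end{itemize}

The next lemma adapts an argument of Jensen and Nakamura \cite{JN}.

\begin{lemma}\label{mult}
The following bounds are uniform for $\chi$ in bounded subsets of $C_c^\infty(0,\infty)$.

$\mathrm{(a)}$ If $(B_{p_0})$ holds, $2\le p\le p_1<p_0$ and $a\in\R$, then $\jb r^a\chi(\sqrt\LL)\jb r^{-a}$ is bounded from $L^p$ to $L^{p_1}$.

$\mathrm{(b)}$ If $\LL,\LL'$ are realizations with potentials $V,V'$ satisfying \eqref{V}, then the operator $\jb r\big(\chi(\sqrt\LL)-\chi(\sqrt{\LL'})\big)\jb r$ is bounded on $L^2$.
\end{lemma}

\begin{proof}
By the Helffer-Sj\"ostrand formula, $\chi(\sqrt\LL)$ is an integral of $R(z)=(\LL-z)^{-1}$ over a bounded set of $z\in\mathbb C$, against a density that is $O(|\im z|^K)$ for all $K$.

Let $\psi$ be smooth, real and bounded, constant for $r\le1$, with $|\nabla\psi|+|\nabla^2\psi|\le\mu\le1$. By (D), $e^{\pm\psi}$ preserve $\Dom\LL$. The operator $e^\psi\LL e^{-\psi}-\LL$ has order one, and its coefficients are $O(\mu)$ and supported in $r\ge1$. By \eqref{ell} and a Neumann series we get the Combes-Thomas bound
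\begin{equation}\label{CT}
\|e^\psi R(z)e^{-\psi}\|_{L^2\to\Dom\LL}\lesssim|\im z|^{-1}\qquad\text{if }\mu\le c|\im z|.
\end{equation}

(a) Cover $X$, with bounded overlap, by $Q_0=\{r<2\}$ and balls $Q_i$ of a fixed radius. Let $d_{ij}$ be their mutual distances in the metric completion of $X$. Take for $\psi$ a small multiple of $|\im z|\min\{\operatorname{dist}(\cdot,Q_j),d_{ij}\}$, smoothed at unit scale and made constant near the tip. Then \eqref{CT} gives
\[
\|\one_{Q_i}\chi(\sqrt\LL)\one_{Q_j}\|_{L^2\to L^2}\lesssim_K\jb{d_{ij}}^{-K}.
\]
By interpolation with $(B_{p_0})$, the same bound holds from $L^2$ to $L^{p_1}$. The volumes of the $Q_j$ are bounded, and $O(\jb d^n)$ of them lie within distance $d$ of $Q_i$. The weight costs a factor $O(\jb{d_{ij}}^{|a|})$. H\"older's inequality on $Q_j$, Schur's test on $\ell^p$ and the inclusion $\ell^p\subset\ell^{p_1}$ now give (a).

(b) Apply \eqref{CT} with $\psi=\pm\log(1+c'|\im z|\tilde r)$, where $\tilde r$ is a smoothing of $\min\{\max\{r,2\},N\}$, and let $N\to\infty$. This shows that $R(z)$ and $\one_{r\ge1}\nabla R(z)$ have norm $O(|\im z|^{-2})$ on $\jb r^{\pm1}L^2$. The same holds for $R'=(\LL'-z)^{-1}$. By (D),
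\[
R'-R=R'(1-\zeta)-(1-\zeta)R-R'\big([\Delta_g,\zeta]+\zeta(V'-V)\big)R .
\]
Hence $\|\jb r(R'-R)\jb r\|\lesssim|\im z|^{-4}$, and (b) follows.
\end{proof}

Heat kernel bounds are not available for $\LL$. We obtain the half of Littlewood-Paley theory that we need from local regularity.

\begin{proposition}\label{LP}
Assume $(B_{p_0})$ and let $2\le p<p_0$. If $f_j$ has frequency in $[2^{j-1},2^{j+1}]$, and $\varphi\in C_c^\infty(\frac12,2)$, then
\[
\Big\|\sum_jf_j\Big\|_{L^p}^2\lesssim\sum_j\|f_j\|_{L^p}^2,\qquad\sum_j\|\varphi(2^{-j}\sqrt\LL)f\|_{L^{p'}}^2\lesssim\|f\|_{L^{p'}}^2 .
\]
\end{proposition}

\begin{proof}
The second bound follows from the first by duality and Lemma \ref{mult}(a). For the first, we may assume that the sum is finite. On $X_l$ we split it at $j=l$.

Fix $p_1\in(p,p_0)$. H\"older's inequality, Lemma \ref{mult}(a) and scaling give
\[
\|f_j\|_{L^p(X_l)}\lesssim2^{-(l-j)n(1/p-1/p_1)}\|f_j\|_{L^p}.
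\]
By Young's inequality, the $\ell^p_l$ norm of $\|\sum_{j<l}f_j\|_{L^p(X_l)}$ is at most a constant times the $\ell^p_j$ norm of $\|f_j\|_{L^p}$. This suffices, since $p\ge2$.

For the other terms put $f_j^*=\sum_{|i|\le1}|(2^{-2j}\LL)^if_j|$. Then $\|f_j^*\|_{L^p}\lesssim\|f_j\|_{L^p}$ by Lemma \ref{mult}(a). We claim that
\begin{equation}\label{LPloc}
\Big\|\sum_{j\ge l}f_j\Big\|_{L^p(X_l)}^2\lesssim\sum_{j\ge l}\|f_j^*\|_{L^p(X_l^*)}^2 .
\end{equation}
By scaling take $l=0$. Let $\eta$ be a cutoff to a small trivializing chart meeting $X_0$. By \eqref{ell} and the identity $f_j=(\Delta_g+V)\LL^{-1}f_j$,
\[
\|\eta f_j\|_{W^{\pm2,p}(\R^n)}\lesssim2^{\pm2j}\|f_j^*\|_{L^p(X_0^*)} .
\]
So the $k$-th inhomogeneous Euclidean Littlewood-Paley piece of $\eta f_j$ has $L^p$ norm at most $C2^{-2|j-k|}\|f_j^*\|_{L^p(X_0^*)}$. The embedding $B^0_{p,2}(\R^n)\subset L^p(\R^n)$ gives \eqref{LPloc}. Finally take the $\ell^{p/2}_l$ norm of \eqref{LPloc} and use Minkowski's inequality.
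\end{proof}

We shall verify $(B_p)$ through the quantities
\[
\NN(a)=\sup_{\lambda>0}\lambda^{-a}\|r^{-a}\one_{[\lambda,2\lambda]}(\sqrt\LL)\|_{L^2\to L^2},\qquad a\ge0 .
\]
We have $\NN(0)\le1$. By H\"older's inequality, $\NN(a)<\infty$ implies $\NN(a')<\infty$ for $0\le a'\le a$.

\begin{lemma}\label{crit}
If $2\le p<\infty$ and $\NN(n\delta)<\infty$, then $(B_p)$ holds.
\end{lemma}

\begin{proof}
By scaling, let $u$ have frequency in $[1,2]$. Summing \eqref{ell} over balls gives $\|u\|_{L^p(r\ge1)}\lesssim\|u\|$. For $l\ge1$, the rescaled form of \eqref{ell} gives $\|u\|_{L^p(X_l)}\lesssim\sum_{i\le n}\|r^{-n\delta}\LL^iu\|_{L^2(X_l^*)}$. Sum in $l$, using $\ell^2\subset\ell^p$.
\end{proof}

\section{Microlocalized dispersive estimates and $L^2$-estimates}\label{s3}

\subsection{The model propagator and its decomposition}
Our model $\LL_0$ is the Friedrichs extension of $\Delta_g+r^{-2}$. Put
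\[
\nu=\big(\Delta_h+1+(n-2)^2/4\big)^{1/2},\qquad e(\lambda,r,\mu)=r^{-\frac{n-2}2}J_\mu(\lambda r).
\]
The spectrum of $\nu$ lies in $\{\mu\ge\max(1,\frac{n-2}2)\}$. The Hankel transform $\mathcal Hf=\int_0^\infty e(\lambda,r,\nu)f(\lambda)\lambda\,d\lambda$ is unitary from $\mathfrak H=L^2(\lambda\,d\lambda;L^2(Y))$ onto $L^2(X)$, and it carries multiplication by $\lambda^2$ to $\LL_0$ \cite{CT}.

All masses and frequencies will be reduced to the phases
\begin{equation}\label{omega}
\omega(\lambda)=\frac{\lambda^2}{\sqrt\kappa+\sqrt{\kappa+(1-\kappa)\lambda^2}},\qquad0\le\kappa\le1 .
\end{equation}
On compact subsets of $(0,\infty)$ they are uniformly smooth, with $\omega'\sim1$ and $\omega''\sim\kappa$. Implicit constants never depend on $\kappa$.

Fix real cutoffs $\phi\in C_c^\infty(\frac14,4)$, equal to $1$ on $[\frac12,2]$, and $\tilde\phi\in C_c^\infty(0,\infty)$, equal to $1$ on $[\frac14,4]$. For a realization $\LL$ define the bounded self-adjoint operators
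\begin{equation}\label{HS}
H=(\tilde\phi\,\omega)(\sqrt\LL),\qquad S=\phi^2(\sqrt\LL),
\end{equation}
and the Duhamel operators $\Gamma^\pm F(t)=\int_{\pm(t-\tau)>0}e^{-i(t-\tau)H}F(\tau)\,d\tau$. For $\LL_0$ we write $H_0,S_0,\Gamma_0^\pm$. The operator $U(t)=\mathcal He^{-it\omega}\phi$ satisfies $U(t)U(\tau)^*=e^{-i(t-\tau)H_0}S_0$.

Fix $\sigma_0\in(0,\frac1{10})$ less than half the injectivity radius of $Y$. Choose smooth real functions $\chi_1,\dots,\chi_N$ whose sum is $1$ on $[-\frac{3\pi}5,\frac{3\pi}5]$, with $\chi_k$ supported in an interval $I_k\subset[-\frac{2\pi}3,\frac{2\pi}3]$ of length at most $\sigma_0/4$. Define
\begin{equation}\label{ek}
e_k(\lambda,r,\mu)=\one_{r\ge1}\frac{r^{-\frac{n-2}2}}{2\pi}\int\chi_k(\alpha)e^{i(\lambda r\sin\alpha-\mu\alpha)}\,d\alpha,\qquad e_0=e-\sum_{k=1}^Ne_k .
\end{equation}
Replacing $e$ by $e_k$ in $U(t)$ defines $U_k(t)$, and $U=\sum_{k=0}^NU_k$.

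\begin{proposition}[$L^2$-estimates]\label{L2}
The operators $U_k(t):\mathfrak H\to L^2(X)$ are uniformly bounded. For $\lambda\in[\frac14,4]$, $\mu\in\operatorname{spec}\nu$ and all $j,K$,
\begin{equation}\label{e0}
|\partial_\lambda^je_0(\lambda,r,\mu)|\lesssim_{j,K}(1+r+\mu)^{-K}.
\end{equation}
\end{proposition}

\begin{proof}
For $k\ge1$, expand $\chi_k(\alpha)e^{-i\mu\alpha}=\sum_{l\in\Z}c_le^{-il\alpha}$ on $[-\pi,\pi]$. Then $|c_l|\lesssim\jb{l-\mu}^{-2}$, and Bessel's integral gives $e_k(\lambda,r,\mu)=\one_{r\ge1}\sum_lc_l\,e(\lambda,r,l)$. The Hankel transform of each integer order is unitary. So $U_k$ is bounded on each eigenspace of $\nu$, uniformly in the eigenvalue. The bound for $U_0$ follows by subtraction.

For $r<1$, \eqref{e0} follows from $|J_\mu(x)|\le|x/2|^\mu e^{|\im x|}/\Gamma(\mu+1)$ and Cauchy's estimates in $\lambda$. For $r\ge1$ we use Schl\"afli's formula \cite[\S6.2]{Wa},
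\[
J_\mu(x)=\frac1{2\pi}\int e^{i(x\sin\alpha-\mu\alpha)}\,d\alpha,\qquad x=\lambda r\ge\tfrac14,
\]
where the polygonal path runs through $-\pi-i\infty$, $-\pi$, $\pi$, $\pi-i\infty$. The function $e_0$ corresponds to the amplitude $1-\sum\chi_k$, extended by $1$ on the vertical rays. On its support $\cos\alpha$ is real and at most $\cos\frac{3\pi}5<0$. Hence the derivative of the phase has modulus $x|\cos\alpha|+\mu$, and it dominates the higher derivatives. Each integration by parts gains $(x+\mu)^{-1}$. The corners contribute nothing, since the integrand is holomorphic near them. Derivatives in $x$ give powers of $\sin\alpha$, which are controlled on the rays by the factor $e^{-x\sinh|\im\alpha|}$.
\end{proof}

\subsection{Oscillatory integrals}
We use three standard bounds. First, for $a\in C^\infty(\R/2\pi\Z)$, $w\in\mathbb C$ and $\lambda\in[\frac14,4]$, stationary phase on the circle gives
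\begin{equation}\label{O1}
\int e^{i\lambda\im(e^{i\alpha}w)}a(\alpha)\,d\alpha=\sum_\pm e^{\pm i\lambda\jb w}c_\pm(\lambda,w),\qquad|\partial_\lambda^i\nabla_w^jc_\pm|\lesssim\jb w^{-\frac12-j}.
\end{equation}
Here $c_\pm$ is linear in $a$, and each constant is bounded by a $C^l$ norm of $a$.

Second, let $b$ range over a bounded set of smooth functions supported in $[\frac14,4]$. For $D\ge1$ and all $K\ge0$,
\begin{equation}\label{O2}
\Big|\int e^{-it\omega(\lambda)\pm i\lambda D}b(\lambda)\,d\lambda\Big|\lesssim_K\jb{\kappa t}^{-\frac12}\min\Big\{\frac D{\jb t},\frac{\jb t}D\Big\}^K .
\end{equation}
If $D\sim\jb t$, this is van der Corput's lemma. Otherwise the phase is non-stationary and the integral is $O((D+|t|)^{-K})$ for all $K$. The latter bound also holds whenever $\pm t\le0$.

Third, $\nu^{-n/2}$ maps $L^2(Y)$ to $L^\infty(Y)$, so
\begin{equation}\label{O3}
\|G(\nu)\|_{L^1(Y)\to L^\infty(Y)}\lesssim\sup_{\mu\in\operatorname{spec}\nu}\mu^n|G(\mu)| .
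\end{equation}

The wave group of $Y$ enters only through the next lemma. We write $\hat A(\mu)=\int A(\sigma)e^{-i\sigma\mu}\,d\sigma$.

\begin{lemma}\label{Ylem}
Let $Z\ge1$, and let $A\in C_c^\infty(-\sigma_0,\sigma_0)$ satisfy $|A^{(j)}(\sigma)|\le(\sqrt Z+Z|\sigma|)^j$ for $0\le j<n$. If $n\ge3$, then
\[
\|\hat A(\nu)\|_{L^1(Y)\to L^\infty(Y)}\lesssim Z^{\frac{n-2}2}.
\]
If $n=2$, the same bound holds for $\hat A(\nu)+\hat A(-\nu)$.
\end{lemma}

\begin{proof}
Let $\rho=d_h(y,y')$. If $n=2$, then $\nu^2=1-\partial_y^2$ in a local parallel frame. By the formula for the one-dimensional Klein-Gordon propagator, $\cos(\sigma\nu)(y,y')$ on $|\sigma|<\sigma_0$ is a bounded function plus point masses of size $\frac12$ at $\sigma=\pm\rho$. This gives the claim.

Let $n\ge3$. For $|\sigma|\le\sigma_0$, the kernel of $e^{-i\sigma\nu}$ equals, up to a smooth function,
\[
\int_{T_{y'}Y}e^{i\langle\exp_{y'}^{-1}y,\xi\rangle-i\sigma|\xi|}\,a(\sigma,y,y',\xi)\,d\xi,
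\]
where $a$ is a matrix symbol of order zero supported in $\{\rho\le2\sigma_0,\ |\xi|\ge1\}$. This is the usual short-time parametrix, written with the geodesic phase function; see \cite[\S\S25.1, 29.1]{Ho}. The construction applies on bundles because the principal symbol of $\nu$ is scalar. The smooth part contributes $O(1)$. By stationary phase on spheres, the integral equals
\[
\sum_\pm\int_1^\infty e^{i\mu(\pm\rho-\sigma)}b_\pm\,d\mu,\qquad|\partial_\sigma^i\partial_\mu^jb_\pm|\lesssim\mu^{n-2-j}(1+\mu\rho)^{-\frac{n-2}2}.
\]
Pair this with $A$ and localize smoothly to $\mu\sim L$, with $L\ge1$ dyadic. Integrate by parts $j$ times in $\sigma$. Then integrate by parts in $\mu$, to gain any power of $(1+L|\sigma\mp\rho|)^{-1}$. With $\Omega=\sqrt Z+Z\rho$, the dyadic piece is at most
\[
CL^{n-2}(1+L\rho)^{-\frac{n-2}2}\Big(\frac{\Omega+Z/L}L\Big)^j .
\]
Take $j=0$ for $L\le\Omega$. For $L>\Omega$ take $j=n-1$, and note that $Z/L\le\Omega$. Both sums are geometric, with total $O(\Omega^{n-2}(1+\Omega\rho)^{-(n-2)/2})$. Finally, $\Omega^2\le Z(1+2\Omega\rho)$.
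\end{proof}

\subsection{Microlocalized dispersive estimates}
Call $(k,k')$ \emph{near} if $k=0$, or $k'=0$, or $\operatorname{dist}(I_k,I_{k'})\le\sigma_0/4$.

\begin{proposition}\label{disp}
Let $n\ge3$. The estimate
\begin{equation}\label{dis}
\|U_k(t)U_{k'}(\tau)^*\|_{L^1\to L^\infty}\lesssim\jb{t-\tau}^{-\frac{n-1}2}\jb{\kappa(t-\tau)}^{-\frac12}
\end{equation}
holds for all $t,\tau$ if $(k,k')$ is near. For the other pairs, it holds for $t\le\tau$ if $I_k$ is to the right of $I_{k'}$, and for $t\ge\tau$ if $I_k$ is to the left of $I_{k'}$.

Let $n=2$. Then \eqref{dis} holds for $k=k'=0$. For $k\ge1$ it holds for $U_k(t)U_k(\tau)^*+\check U_k(t)\check U_k(\tau)^*$, where $\check U_k$ is defined with $e_k(\lambda,r,-\nu)$.
\end{proposition}

\begin{proof}
We may take $\tau=0$. For fixed $r,r'$, the kernel is the operator $G(\nu)$ on $Y$, where
\[
G(\mu)=\int e^{-it\omega}\phi^2\,e_k(\lambda,r,\mu)\overline{e_{k'}(\lambda,r',\mu)}\,\lambda\,d\lambda .
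\]
Taking adjoints leaves three cases.

\emph{Case 1: $k'=0$.} By \eqref{O1} if $k\ge1$, and by \eqref{e0} if $k=0$, we can write $e_k=\jb r^{-\frac{n-1}2}\sum_\pm e^{\pm i\lambda\jb r}c_\pm$. Each $\lambda$-derivative of $c_\pm$ is bounded by a power of $\mu$, uniformly in $r$. Now \eqref{e0} and \eqref{O2} with $K=\frac{n-1}2$ give $|G(\mu)|\lesssim\mu^{-n}\jb t^{-\frac{n-1}2}\jb{\kappa t}^{-\frac12}$, and \eqref{O3} applies.

In the other cases $k,k'\ge1$ and $r,r'\ge1$. Then $G=(rr')^{-\frac{n-2}2}\hat A$, where
\begin{equation}\label{Adef}
A(\sigma)=\frac1{4\pi^2}\iint e^{-it\omega+i\lambda(r\sin(\alpha+\sigma)-r'\sin\alpha)}\chi_k(\alpha+\sigma)\chi_{k'}(\alpha)\,\phi^2\lambda\,d\alpha\,d\lambda
\end{equation}
is supported in $I_k-I_{k'}$. Put $w=re^{i\sigma}-r'$, $D=\jb w$ and $z=rr'/D$. By \eqref{O1},
\[
A=A_++A_-,\qquad A_\pm(\sigma)=\int e^{-it\omega\pm i\lambda D}c_\pm(\lambda,w,\sigma)\,d\lambda .
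\]
The $c_\pm$ are symbols of order $-\frac12$ in $w$. They are uniformly smooth in $(\lambda,\sigma)$, with support in $[\frac14,4]\times(I_k-I_{k'})$.

Since $D\le1+r+r'\le3rr'$, we have $z\ge\frac13$. Each $\sigma$-derivative of a symbol evaluated at $w(\sigma)$ costs a factor $O(1+r/D)$. Moreover
\begin{equation}\label{geom}
1+r/D\lesssim\sqrt z,\qquad\partial_\sigma D=rr'D^{-1}\sin\sigma .
\end{equation}
For the first bound, note that $D\ge r/2$ if $r\ge2r'$, while $r/D\le\sqrt{2z}$ if $r\le2r'$.

\emph{Case 2: $(k,k')$ is near.} Then $A$ is supported in $|\sigma|\le3\sigma_0/4$. By \eqref{geom} and the Leibniz rule, $|\partial_\sigma^jD|\lesssim(\sqrt z+z|\sigma|)^j$ for $j\ge1$. So \eqref{O2} gives
\[
|A^{(j)}(\sigma)|\lesssim D^{-\frac12}(\sqrt z+z|\sigma|)^j\jb{\kappa t}^{-\frac12}\min\{D/\jb t,\jb t/D\}^K .
\]
Since $K$ is arbitrary, the last factor allows us to replace $D$ by $\jb t$ in the other factors. Put $Z_0=rr'/\jb t$ and $Z=\max\{1,Z_0\}$. As $D/\jb t\le3Z_0$, we obtain
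\[
|A^{(j)}(\sigma)|\lesssim\jb t^{-\frac12}\jb{\kappa t}^{-\frac12}\min\{1,Z_0\}^{\frac{n-2}2}(\sqrt Z+Z|\sigma|)^j .
\]
Lemma \ref{Ylem} bounds the kernel by $C(Z_0/rr')^{\frac{n-2}2}\jb t^{-\frac12}\jb{\kappa t}^{-\frac12}$, which is \eqref{dis}. For $n=2$, the kernel of the sum in the statement is $\hat A(\nu)+\hat A(-\nu)$, so the lemma applies again.

\emph{Case 3: $\sigma\ge\sigma_0/4$ on $I_k-I_{k'}$, and $t\le0$.} Suppose first that $\sigma\ge\frac{5\pi}6$ on this interval. Then $\sin(\alpha+\sigma)\ge\frac12$ and $\sin\alpha\le-\frac12$ in \eqref{Adef}. Integration by parts in $\lambda$ shows that $A$ and its derivatives are $O((|t|+r+r')^{-K})$, and \eqref{O3} applies.

Otherwise $I_k-I_{k'}\subset[\frac{\sigma_0}4,\frac{11\pi}{12}]$. There $D\sim r+r'$, so $\sigma$-derivatives of symbols cost $O(1)$. Also $\partial_\sigma D\sim z$ and $|\partial_\sigma^jD|\lesssim z$ for $j\ge1$. Since $t\le0$, the function $A_+$ and its derivatives are $O((D+|t|)^{-K})$. In $\hat A_-(\mu)$, the $\sigma$-derivative of the phase is $-(\lambda\partial_\sigma D+\mu)$, of size $z+\mu$. Integrating by parts $n$ times in $\sigma$ and then using \eqref{O2}, we get
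\[
|\hat A_-(\mu)|\lesssim\mu^{-n}D^{-\frac12}\jb{\kappa t}^{-\frac12}(D/\jb t)^{\frac{n-1}2}.
\]
Since $D\le3rr'$, \eqref{O3} gives \eqref{dis}.
\end{proof}

\section{Strichartz estimates for the model flow}\label{s4}

\subsection{Abstract Strichartz estimates}
We use the theorem of Keel and Tao in the following form.

\begin{proposition}[\cite{KT}]\label{KT}
Let $T_1(t),T_2(t)$ be uniformly bounded operators from a Hilbert space to $L^2(X)$, with $\|T_i(t)T_i(\tau)^*\|_{L^1\to L^\infty}\le C_0\jb{t-\tau}^{-b}$ for $i=1,2$, where $b>0$.

$\mathrm{(a)}$ If $q\ge2$, $2\le p<\infty$ and $1/q\le b\delta$, then $\|T_if\|_{L^qL^p}\lesssim C_0^\delta\|f\|$.

$\mathrm{(b)}$ Let $p<\infty$ and $b\delta=\frac12$. If $T_1(t)T_2(\tau)^*$ obeys the same decay estimate for $\tau<t$, then $F\mapsto\int_{\tau<t}T_1(t)T_2(\tau)^*F(\tau)\,d\tau$ has norm $O(C_0^{2\delta})$ from $L^2L^{p'}$ to $L^2L^p$. The same holds with $\tau>t$ in both places.
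\end{proposition}

Multiplying the measure by $C_0$ and the operators by $C_0^{-1/2}$ reduces this to $C_0=1$. Part (a) is then \cite[Theorem 1.2]{KT}. Part (b) is the result of the argument in \cite[Sections 4--6]{KT}. Indeed, Lemma 4.1 there estimates the piece $t-\tau\sim2^j$ using only the decay on that region and the energy and non-endpoint estimates for each factor separately. The summation in $j$ uses only that lemma. This version with two operators is also the one used in \cite[Section 8]{HZ} and \cite[Section 5]{BCSZ}.

\subsection{The homogeneous and double endpoint estimates}
For $(q,p)\in\Lambda_{s,\theta}$ put
\[
C_\kappa=\kappa^{-\theta\delta/2}\ge1 .
\]
When $\kappa=0$ we take $\theta=0$ and $C_\kappa=1$.

\begin{proposition}\label{model}
The operator $\LL_0$ satisfies $(B_p)$ for all $p<\infty$. If $(q,p)\in\Lambda_{s,\theta}$, then
\begin{equation}\label{mhom}
\|U_kf\|_{L^qL^p}\lesssim C_\kappa\|f\|_{\mathfrak H},\qquad0\le k\le N .
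\end{equation}
If $q=2$, then also
\begin{equation}\label{mend}
\|\Gamma_0^\pm S_0F\|_{L^2L^p}\lesssim C_\kappa^2\|F\|_{L^2L^{p'}} .
\end{equation}
\end{proposition}

\begin{proof}
The right side of \eqref{dis} is at most $\kappa^{-\theta/2}\jb{t-\tau}^{-b}$ with $b=\frac{n-1+\theta}2$. So \eqref{mhom} follows from Propositions \ref{L2}, \ref{disp} and \ref{KT}(a). When $n=2$ and $k\ge1$, we apply the last of these to $(f_1,f_2)\mapsto U_kf_1+\check U_kf_2$; the proof of the $L^2$ bound covers $\check U_k$ too. The case $q=\infty$ and the dilation invariance of $\LL_0$ give $(B_p)$.

Let $q=2$, which forces $n\ge3$, and suppose first that $b\delta=\frac12$. For each pair $(k,k')$, the operator $\int_\R U_k(t)U_{k'}(\tau)^*F(\tau)\,d\tau$ has norm $O(C_\kappa^2)$ by \eqref{mhom}. By Propositions \ref{disp} and \ref{KT}(b), so does at least one of its halves $\tau<t$ and $\tau>t$. Hence both halves do. Summing over $(k,k')$ gives \eqref{mend}. For larger $p$, compose on both sides with $\tilde\phi(\sqrt{\LL_0})$ and use Lemma \ref{mult}(a) and its dual. This suffices because $C_\kappa$ is nondecreasing in $p$.
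\end{proof}

\section{Local-smoothing estimates}\label{s5}

In this section $\LL$ is any realization that satisfies $(B_{p_0})$ for some $p_0>2$. This includes $\LL_0$.

\subsection{The resolvent estimate}

\begin{proposition}\label{LAP}
Let $I\subset(0,\infty)$ be compact. For $z=E+i\eta$ with $E\in I$ and $0<|\eta|\le1$,
\[
\|\jb r^{-1}(\LL-z)^{-1}\jb r^{-1}\|_{L^2\to L^2}\lesssim1 .
\]
\end{proposition}

\begin{proof}
Let $u=(\LL-z)^{-1}f$. We first prove, using only \eqref{V}, that for every $\epsilon\in(0,1)$
\begin{equation}\label{carl}
\|\jb r^{-1}u\|\le2\|u\|_{L^2(r\le\epsilon)}+C_\epsilon\big(\|\jb rf\|+|\eta|^{1/2}\|u\|\big).
\end{equation}
We use the radial energy method of Cardoso-Vodev \cite{CV} and Datchev \cite{Da}. For parameters $\gamma,R\ge1$, put $\zeta_\epsilon=\zeta(4r/\epsilon)$ and
\[
w=\Big(\frac r{r+R}\Big)^2,\quad\Phi=\gamma\log w,\quad\psi=(\Phi')^2-\Phi'',\quad v=w^\gamma r^{\frac{n-1}2}\zeta_\epsilon u .
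\]
Primes denote $\partial_r$. The function $v$ is supported in $r\ge\epsilon/4$ and solves
\[
-v''+2\Phi'v'+(r^{-2}\Delta_h-E-\psi)v=G_1:=G-\tilde Vv+i\eta v,
\]
where $\tilde V=V+\frac{(n-1)(n-3)}{4r^2}$ and $G=w^\gamma r^{\frac{n-1}2}(\zeta_\epsilon f+[\Delta_g,\zeta_\epsilon]u)$. Write $|\cdot|$ for the norm of $L^2(Y)$, and set $\mathcal E=|v'|^2-r^{-2}|\nabla_hv|^2+(E+\psi)|v|^2$. Differentiating gives
\begin{equation}\label{ident}
\begin{split}
(w\mathcal E)'={}&(1+4\gamma)w'|v'|^2+\Big(\frac{2w}r-w'\Big)\frac{|\nabla_hv|^2}{r^2}\\
&+\big(Ew'+(w\psi)'\big)|v|^2-2w\re\langle G_1,v'\rangle .
\end{split}
\end{equation}
Here $w'=2Rr(r+R)^{-3}\le2w/r$, and $w\psi=(\gamma^2+\gamma)(w')^2/w-\gamma w''$. On $r\ge\epsilon/4$ it follows that
\[
|(w\psi)'|\lesssim\frac{\gamma^2R}{(r+R)^4}\lesssim\frac{\gamma^2}{\epsilon R}\,w',\qquad w|\tilde V|\lesssim\frac{w'}\epsilon .
\]
Take $R$ to be a large multiple of $\gamma^2/\epsilon$, so that $|(w\psi)'|\le Ew'/2$. Integrate \eqref{ident} in $r$. There are no boundary terms, since by (D) we may approximate $\zeta_\epsilon u$ by test sections. We get
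\[
\int w'\Big(4\gamma|v'|^2+\frac E2|v|^2\Big)dr\le2\int w|G_1||v'|\,dr .
\]
The term $\tilde Vv$ is absorbed on the left once $\gamma\ge\gamma_0(\epsilon)$. By \eqref{ell}, the term $i\eta v$ contributes at most $C_{\epsilon,\gamma}|\eta|(\|u\|^2+\|f\|^2)$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{carl2}
\int w'|v|^2\,dr\le C\int\frac{w^2}{w'}|G|^2\,dr+C_{\epsilon,\gamma}|\eta|\big(\|u\|^2+\|f\|^2\big),
\end{equation}
with $C$ independent of $\gamma$.

We now compare weights. We have $w^{2\gamma+2}/w'\le r^2$ everywhere, and
\[
w'w^{2\gamma}\ge\frac{\epsilon\,w(\epsilon)^{2\gamma}}{4R^2\jb r^2}\quad(r\ge\epsilon),\qquad
\frac{w^{2\gamma+2}}{w'}\le\frac{4^{-\gamma}w(\epsilon)^{2\gamma}}{R^2}\quad(r\le\epsilon/2).
\]
The last bound uses $w(\epsilon/2)\le w(\epsilon)/2$. The commutator $[\Delta_g,\zeta_\epsilon]u$ is supported in $\epsilon/4\le r\le\epsilon/2$. By \eqref{ell}, its norm is at most $C_\epsilon(\|u\|_{L^2(r\le\epsilon)}+\|f\|)$. So \eqref{carl2} implies
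\[
\|\jb r^{-1}u\|_{L^2(r\ge\epsilon)}^2\le C_\epsilon4^{-\gamma}\|u\|_{L^2(r\le\epsilon)}^2+C_{\epsilon,\gamma}\big(\|\jb rf\|^2+|\eta|\|u\|^2\big).
\]
Choosing $\gamma$ large proves \eqref{carl}.

Now take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $\sqrt I$, and fix $p\in(2,p_0)$. The spectral theorem gives $\|u-\chi(\sqrt\LL)u\|\lesssim\|f\|$. By H\"older's inequality and Lemma \ref{mult}(a),
\[
\|u\|_{L^2(r\le\epsilon)}\le C\epsilon^{n\delta}\|\jb r^{-1}u\|+C\|f\|,
\]
with $C$ independent of $\epsilon$. Fix $\epsilon$ so that $C\epsilon^{n\delta}\le\frac14$, and insert this in \eqref{carl}. Finally, self-adjointness gives $|\eta|\|u\|^2=|\im\langle f,u\rangle|\le\|\jb rf\|\|\jb r^{-1}u\|$. So the last term of \eqref{carl} can be absorbed as well.
\end{proof}

\subsection{Local smoothing for Klein-Gordon}
Let $\YY$ be the space with norm $\|\jb r^{-1}u\|_{L^2L^2}$. Its dual $\YY'$ has norm $\|\jb rF\|_{L^2L^2}$. The next step is Kato's smoothing argument; compare \cite{DA} for its use with square roots.

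\begin{proposition}\label{smooth}
Let $\chi\in C_c^\infty(\frac14,4)$ be real. Then $\Gamma^\pm\chi(\sqrt\LL):\YY'\to\YY$ and $e^{-itH}\chi(\sqrt\LL):L^2\to\YY$ are bounded, uniformly in $\kappa$.
\end{proposition}

\begin{proof}
By Plancherel's theorem in $t$, the first claim follows from a uniform bound for the operators $\jb r^{-1}(H-\xi)^{-1}\chi(\sqrt\LL)\jb r^{-1}$ with $|\im\xi|$ small and nonzero. This is trivial unless $\re\xi\in[\omega(\frac18),\omega(8)]$.

The polynomial $\mathsf q(x)=(1-\kappa)x^2+2\sqrt\kappa\,x$ satisfies $\mathsf q(\omega(\lambda))=\lambda^2$. Therefore
\[
(H-\xi)^{-1}\chi(\sqrt\LL)=\big(\LL-\mathsf q(\xi)\big)^{-1}\chi_\xi(\sqrt\LL),\qquad\chi_\xi=\big((1-\kappa)(\omega+\xi)+2\sqrt\kappa\big)\chi .
\]
For the remaining $\xi$, the number $\mathsf q(\xi)$ is nonreal and close to $[\frac1{64},64]$. Proposition \ref{LAP} and Lemma \ref{mult}(a) give the required bound. The second claim follows by applying the $TT^*$ argument to $(\Gamma^++\Gamma^-)\chi^2(\sqrt\LL)$.
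\end{proof}

\subsection{A mixed estimate for the model}
For $q=2$ the next estimate does not follow from the Christ-Kiselev lemma. We prove it by separating outgoing and incoming waves.

\begin{proposition}\label{mixed}
If $(q,p)\in\Lambda_{s,\theta}$, then $\|\Gamma_0^\pm S_0F\|_{L^qL^p}\lesssim C_\kappa\|F\|_{\YY'}$.
\end{proposition}

\begin{proof}
By Proposition \ref{smooth} for $\LL_0$ and duality, $f=\int_\R U(\tau)^*F(\tau)\,d\tau$ satisfies $\|f\|_{\mathfrak H}\lesssim\|F\|_{\YY'}$. Since $(\Gamma_0^++\Gamma_0^-)S_0F=U(t)f$, by \eqref{mhom} it suffices to treat $\Gamma_0^+$.

Let $U_+$ be the sum of the $U_k$ with $k\ge1$ and $I_k\cap(0,\infty)\ne\emptyset$, and let $U_-=U-U_+$. Then
\[
\Gamma_0^+S_0F=U_+(t)f+T*F,\qquad T(t)=\big(\one_{t>0}U_-(t)-\one_{t<0}U_+(t)\big)U(0)^* .
\]
The first term is controlled by \eqref{mhom}. After a dyadic decomposition of $F$ in $r$, it remains to prove
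\begin{equation}\label{TR}
\|T*F\|_{L^qL^p}\lesssim C_\kappa R^{3/4}\|F\|_{L^2L^2}\qquad\text{if }\operatorname{supp}F\subset\{r\le R\},\ R\ge1 .
\end{equation}

Let $T_1=\one_{|t|\le R^{3/2}}T$, and divide $\R$ into intervals $J$ of length $R^{3/2}$. By \eqref{mhom} and Minkowski's inequality,
\[
\|T_1*(\one_JF)\|_{L^qL^p}\lesssim C_\kappa\|\one_JF\|_{L^1L^2}\le C_\kappa R^{3/4}\|\one_JF\|_{L^2L^2}.
\]
The time supports of these functions have bounded overlap, and $q\ge2$. So \eqref{TR} holds for $T_1$.

Now let $|t|>R^{3/2}$. For $r'\le R$, integration by parts against $e^{-i\mu\alpha}$ in \eqref{ek}, together with \eqref{e0}, gives
\begin{equation}\label{eR}
|\partial_\lambda^ie(\lambda,r',\mu)|\lesssim_{i,K}R^i(1+\mu/R)^{-K}.
\end{equation}
The contribution of $U_k$, $k\ge1$, to the kernel of $T(t)$ is an integral in $(\lambda,\alpha)$ with phase $-t\omega+\lambda r\sin\alpha$. By the definition of $U_\pm$, we have $t\sin\alpha\le|t|/10$ on its support. So the gradient $(r\sin\alpha-t\omega',\lambda r\cos\alpha)$ has size $|t|+r$, and the higher derivatives of the phase are $O(|t|+r)$.

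Put $e^{-i\mu\alpha}$ in the amplitude. By \eqref{eR}, derivatives of order $\le j$ of the amplitude are $O(R^j(1+\mu/R)^{-n})$. Hence the integral is
\[
O\big(R^j(|t|+r)^{-j}(1+\mu/R)^{-n}\big)\qquad\text{for every }j .
\]
The same bound holds for $k=0$, by \eqref{e0} and integration by parts in $\lambda$. Since $R\le|t|^{2/3}$, \eqref{O3} shows that the kernel of $T(t)\one_{r\le R}$ is $O((|t|+r)^{-K})$ for every $K$. Thus $\|T(t)\one_{r\le R}\|_{L^2\to L^p}\lesssim|t|^{-2}$, and Young's inequality in $t$ completes the proof of \eqref{TR}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s6}

\subsection{The estimates at frequency one}
Choose $p_0$ with $\max\{p,\tilde p\}<p_0<p_\LL$. Then $(B_{p_0})$ holds by interpolation. By Lemma \ref{mult}(b), $W=H-H_0$ maps $\YY$ to $\YY'$. If $u$ has frequency in $[\frac12,2]$, then $u=SS_0u+S(S-S_0)u$. So Lemma \ref{mult} gives
\begin{equation}\label{compare}
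\|u\|_{L^p}\lesssim\|S_0u\|_{L^p}+\|\jb r^{-1}u\| .
\end{equation}

Let $f$ have frequency in $[\frac12,2]$, and put $u=e^{-itH}f$. By Proposition \ref{smooth} and unitarity, $\jb r^{-1}u$ is bounded by $C\|f\|$ in $L^2L^2\cap L^\infty L^2$. Duhamel's formula reads
\[
S_0u(t)=e^{-itH_0}S_0f-i\int_0^te^{-i(t-\tau)H_0}S_0Wu(\tau)\,d\tau .
\]
The integral equals $\Gamma_0^+S_0(\one_{\tau>0}Wu)-\Gamma_0^-S_0(\one_{\tau<0}Wu)$. Propositions \ref{model} and \ref{mixed} and \eqref{compare} give
\begin{equation}\label{unit}
\|e^{-itH}f\|_{L^qL^p}\lesssim C_\kappa\|f\| .
\end{equation}

Next let $\chi\in C_c^\infty(\frac12,2)$ be real. Write $\chi$ also for $\chi(\sqrt\LL)$, and put $\tilde C_\kappa=\kappa^{-\tilde\theta\tilde\delta/2}$. We claim that
\begin{equation}\label{unitinh}
\|\Gamma^\pm\chi F\|_{L^qL^p}\lesssim C_\kappa\tilde C_\kappa\|F\|_{L^{\tilde q'}L^{\tilde p'}} .
\end{equation}
The sum $\Gamma^++\Gamma^-$ obeys this bound by \eqref{unit} and its dual. If $(q,\tilde q)\ne(2,2)$, then $\tilde q'<q$. In this case the Christ-Kiselev lemma \cite{CK} says that the bound survives restriction of the integral to $\pm(t-\tau)>0$.

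Let $q=\tilde q=2$ and $\theta=\tilde\theta$. By Lemma \ref{mult}(a), as in the proof of Proposition \ref{model}, we may assume that $p=\tilde p$. Take $F$ bounded with compact support. We have $\Gamma^\pm=\Gamma_0^\pm\mp i\Gamma_0^\pm W\Gamma^\pm$. So \eqref{compare} and Proposition \ref{mixed} give
\begin{equation}\label{boot}
\|\Gamma^\pm\chi F\|_{L^2L^p}\lesssim\|\Gamma_0^\pm S_0\chi F\|_{L^2L^p}+C_\kappa\|\Gamma^\pm\chi F\|_\YY .
\end{equation}
We use this twice, noting that $\chi$ is bounded on $\YY'$ and on $L^{p'}$. First, by Propositions \ref{smooth} and \ref{mixed}, the right side is $O(C_\kappa\|F\|_{\YY'})$. The adjoint of $\Gamma^\pm\chi$ is $\Gamma^\mp\chi$, so duality gives
\[
\|\Gamma^\pm\chi F\|_\YY\lesssim C_\kappa\|F\|_{L^2L^{p'}} .
\]
Inserting this bound and \eqref{mend} in \eqref{boot} proves \eqref{unitinh}.

\subsection{The estimates \eqref{hom} and \eqref{inh}}
For $\lambda>0$ put $E=\sqrt{m^2+\lambda^2}$ and $\kappa=m^2/E^2$. Then
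\[
\sqrt{m^2+\lambda^2x^2}=m+\frac{\lambda^2}E\,\omega(x).
\]
Rescale space by $\lambda$ and time by $\lambda^2/E$. For data with frequency in $[\lambda/2,2\lambda]$, \eqref{unit} becomes an $L^2\to L^qL^p$ bound for $e^{-it\A_m}$ with constant
\[
\lambda^{n\delta}\Big(\frac E{\lambda^2}\Big)^{1/q}\Big(\frac Em\Big)^{\theta\delta}=m^{-\theta\delta}\lambda^{n\delta-2/q}E^{1/q+\theta\delta}\le m^{-\theta\delta}E^s .
\]
Here we used $n\delta\ge2/q$. In the same way, \eqref{unitinh} rescales with the product of the constants for the two pairs. The multiplier $(\A_m/E)^{-s-\tilde s}$ becomes $(\kappa+(1-\kappa)x^2)^{-(s+\tilde s)/2}$. It is uniformly smooth on $[\frac12,2]$, so it can be included in $\chi$.

Choose a real $\varphi\in C_c^\infty(\frac12,2)$ with $\sum_j\varphi^2(2^{-j}x)=1$ for $x>0$, and decompose $\Pi=\sum_j\varphi^2(2^{-j}\sqrt\LL)$. Since $q\ge2\ge\tilde q'$, Proposition \ref{LP} and Minkowski's inequality sum the dyadic estimates to \eqref{hom} and \eqref{inh}. Reversing time gives the same estimates for $e^{it\A_m}$. Duhamel's formula for \eqref{KG} then gives \eqref{old}. This proves (i).

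\subsection{The necessity of the Bernstein inequality}\label{nec}
Let $f$ have frequency in $[\lambda,2\lambda]$, and take $m=\lambda$. Choose a Schwartz function $\psi$ with $\hat\psi=1$ on $[1,3]$. Then $f=\int\lambda\psi(\lambda t)e^{-it\A_m}f\,dt$. By H\"older's inequality and \eqref{hom},
\[
\|f\|_{L^p}\lesssim\lambda^{1/q}\|e^{-it\A_m}f\|_{L^qL^p}\lesssim\lambda^{1/q-\theta\delta+s}\|f\|=\lambda^{n\delta}\|f\| .
\]
This proves (ii).

\subsection{The critical exponent is not attained}
For (iii), it remains to show that if $\Pi=I$ and $(B_p)$ holds with $2<p<\infty$, then $(B_{p_1})$ holds for some $p_1>p$. We use Widman's hole-filling argument.

First, $\one_{r<\rho}\cos(t\sqrt\LL)\one_{r>2\rho}=0$ for $|t|\le\rho$. To see this, take data in $C_c^\infty(\{r>2\rho\})$. Solve the wave equation for the Friedrichs realization with the bounded potential $\one_{r>\rho/2}V$. By the usual energy estimate, the solution is supported in $r\ge\rho$ for $|t|\le\rho$. By (D) and uniqueness, it is also the solution for $\LL$.

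Let $\psi$ be an even Schwartz function with $\psi(0)=1$ and $\operatorname{supp}\hat\psi\subset[-1,1]$. Then $\one_{r<\rho}\psi(\rho\sqrt\LL)\one_{r>2\rho}=0$. Summing $(B_p)$ over dyadic frequencies gives $\|\psi(\rho\sqrt\LL)\|_{L^2\to L^p}\lesssim\rho^{-n\delta}$.

Let $u$ have frequency in $[1,2]$, with $\|u\|=1$. Then $\|u-\psi(\rho\sqrt\LL)u\|_{L^p}\lesssim\rho$. Put $\mathsf m(\rho)=\|u\|_{L^p(r<\rho)}$, which is bounded by $(B_p)$. For $\rho,\epsilon\in(0,1)$, the preceding bounds and H\"older's inequality give
\[
\mathsf m(\epsilon\rho)\le\mathsf m(\rho)\lesssim\rho^{-n\delta}\|u\|_{L^2(r<2\rho)}+\rho\lesssim\epsilon^{n\delta}\mathsf m(\epsilon\rho)+\|u\|_{L^p(\epsilon\rho<r<2\rho)}+\rho .
\]
Fix $\epsilon$ small enough to absorb the first term. Then $\mathsf m(\epsilon\rho)^p\le C_1\big(\mathsf m(2\rho)^p-\mathsf m(\epsilon\rho)^p+\rho^p\big)$, and so
\[
\mathsf m(\epsilon\rho)^p\le\frac{C_1}{C_1+1}\,\mathsf m(2\rho)^p+\rho^p .
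\]
Iteration gives $\mathsf m(\rho)\lesssim\rho^b$ for some $b>0$, hence $\|u\|_{L^2(r<\rho)}\lesssim\rho^{n\delta+b}$. By scaling, $\NN(a)<\infty$ for $a<n\delta+b$. Lemma \ref{crit} completes the proof of Theorem \ref{main}. \qed

\section{The computation of the critical exponent}\label{s7}

\subsection{The proof of Theorem \ref{hardy}}
Let $\mathfrak q$ be the quadratic form of $\LL$. By the hypotheses, the form norm is equivalent to $\|\nabla u\|+\|u/r\|+\|u\|$. So multiplication by bounded Lipschitz functions preserves the form domain. Let $0\le b<\nu_0$ and $\varrho=\max\{r,\epsilon\}^{-b}$, so that $|\varrho'|\le b\varrho/r$. For $u\in\Dom\LL$, Agmon's identity gives
\[
\re\langle\LL u,\varrho^2u\rangle=\mathfrak q(\varrho u)-\|\varrho'u\|^2\ge(\nu_0^2-b^2)\|\varrho u/r\|^2 .
\]
Letting $\epsilon\to0$, we get $(\nu_0^2-b^2)\|r^{-1-b}u\|^2\le\|r^{-b}\LL u\|\|r^{-b}u\|$. Thus $\NN(1+b)\lesssim\NN(b)$. Starting from $\NN(0)\le1$, finitely many steps give $\NN(a)<\infty$ for any $a<1+\nu_0$. Now apply Lemma \ref{crit}. \qed

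\subsection{The proof of Theorem \ref{homog}: sufficiency}
Let $D_{\max}=\{u\in L^2:(\Delta_g+V)u\in L^2\}$. Define $u_j$ for all $j$ by the first equality in \eqref{exp}. With $x=\log r$, every $u\in D_{\max}$ satisfies
\begin{equation}\label{ode}
(\nu_j^2-\partial_x^2)u_j=r^2\big((\Delta_g+V)u\big)_j,\qquad\|r^{-a}u\|^2=\sum_j\int_\R|r^{1-a}u_j|^2\,dx .
\end{equation}
We recall the classical facts on Bessel operators (see \cite{DR}), applied to each mode. The expansion \eqref{exp} holds on $D_{\max}$. The modes with $\nu_j\ge1$ are in the limit point case. The boundary term in Green's formula on $D_{\max}$ is therefore a sum of Wronskians over the $j$ with $\nu_j^2<1$, and the $j$-th of them is a sesquilinear form in the coefficients $b_j^\pm$. In particular, if $f\in D_{\max}$ has the same coefficients as some element of $\Dom\LL$, then $f\in\Dom\LL^*=\Dom\LL$.

\begin{lemma}\label{rellich}
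Let $0<a<1+\nu_\LL$, with $|a-1|\ne\re\nu_j$ for all $j$. If $u\in\Dom\LL$ vanishes for large $r$, then $\|r^{-a}u\|\le C\|r^{2-a}\LL u\|$, where $C$ depends only on $a$ and $P$.
\end{lemma}

\begin{proof}
Assume that the right side is finite, and put $b=a-1\in(-1,\nu_\LL)$. For real $\xi$,
\[
|\nu_j^2-(b+i\xi)^2|\ge|(\re\nu_j)^2-b^2|\ge c>0,
\]
uniformly in $j$. By the Fourier transform in $x$, the equation in \eqref{ode} has a unique solution $v_j$ with $r^{-b}v_j\in L^2(dx)$. It satisfies $\|r^{-b}v_j\|_{L^2(dx)}\le c^{-1}\|r^{2-b}(\LL u)_j\|_{L^2(dx)}$. Also $r^{-b}v_j\in H^2(\R)$, so $v_j=O(r^b)$. It suffices to show that $u_j=v_j$. Since $u_j$ vanishes for large $r$, we need only show that $r^{-b}(u_j-v_j)$ is square integrable on $x<0$.

The difference $u_j-v_j$ is a combination of $r^{\nu_j}$ and $r^{-\nu_j}$, the latter read as $\log r$ if $\nu_j=0$. The first function is acceptable because $b<\nu_\LL\le\re\nu_j$. The second is acceptable if $b<-\re\nu_j$. This covers all singular $j$, and all $j$ with $\re\nu_j=0$.

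In the remaining cases $\nu_j>0$, $j$ is not singular, and $b>-\nu_j$. We show that the coefficient of $r^{-\nu_j}$ vanishes. If $\nu_j\ge1$, this is because $ru_j$ and $rv_j$ are square integrable on $x<0$. If $\nu_j<1$, the coefficient equals $b_j^-(u)$, because $v_j=O(r^b)$, and $b_j^-(u)=0$.
\end{proof}

Apply the lemma to $(1-\zeta)u$, where $u$ has frequency in $[1,2]$, and estimate the commutator by \eqref{ell}. This gives
\[
\|r^{-a}u\|\lesssim\|u\|+\|r^{-(a-2)_+}\LL u\| .
\]
The dilates of $\LL$ have the same $P$ and the same singular indices. Hence $\NN(a)\lesssim1+\NN((a-2)_+)$ for all but finitely many $a\in(0,1+\nu_\LL)$. By induction, $\NN(a)<\infty$ for all $a<1+\nu_\LL$. By Lemma \ref{crit}, every finite $p$ with $n\delta<1+\nu_\LL$ is less than $p_\LL$.

If \eqref{range} holds, take the least $\theta\in[0,1]$ with $2/q\le(n-1+\theta)\delta$. Then $(n+\theta)\delta-1/q$ is the maximum in \eqref{range}, and Theorem \ref{main}(i) gives \eqref{fixed}.

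\subsection{The proof of Theorem \ref{homog}: necessity}
By the argument of Section \ref{nec}, \eqref{fixed} implies that every $f$ with frequency in $[1,2]$ lies in $L^p$. The same is true of $(B_p)$. We construct such an $f$ that is not in $L^p$ when $n\delta\ge1+\nu_\LL$.

Suppose that $\nu_0^2<1$. If there is a singular index, choose a singular $j_*$ with $\nu_{j_*}=-\nu_\LL$, and choose $u\in\Dom\LL$ with $b_{j_*}^-(u)\ne0$. Otherwise put $j_*=0$, and choose $u\in\Dom\LL$ with $(b_0^+(u),b_0^-(u))\ne0$. Such a $u$ exists: if not, Green's formula would put $(1-\zeta)r^{\nu_0-\frac{n-2}2}\Theta_0$ in $\Dom\LL^*=\Dom\LL$, and this section has $b_0^+=1$.

For $\nu_j^2<1$, let $w_j(\lambda,r)$ be the solution of Bessel's equation $(\nu_j^2-(r\partial_r)^2)w_j=\lambda^2r^2w_j$ whose coefficients at $r=0$ are $b_j^\pm(u)$. It is a combination of the two Hankel functions of $\lambda r$, with coefficients smooth in $\lambda$. If instead $\nu_0\ge1$, put $j_*=0$ and use the single function $w_0=\lambda^{-\nu_0}J_{\nu_0}(\lambda r)$. For $\psi\in C_c^\infty(1,2)$ define
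\[
f_\psi=r^{-\frac{n-2}2}\sum_j\Theta_j\int\psi(\lambda)w_j(\lambda,r)\,d\lambda .
\]
Integration by parts in $\lambda$ shows that $f_\psi$ decays rapidly as $r\to\infty$. It lies in $D_{\max}$. Its boundary coefficients, if there are any, are those of $(\int\psi)u$. Hence $f_\psi\in\Dom\LL$ and $\LL f_\psi=f_{\lambda^2\psi}$. So $(\LL-z)^{-1}f_\psi=f_{\psi/(\lambda^2-z)}$ extends holomorphically to $\mathbb C\setminus[1,4]$. Thus $f_\psi$ has frequency in $[1,2]$.

Take $f=f_\psi$ with $\int\psi=1$. Then $|f_{j_*}(r)|\gtrsim r^{\nu_\LL}$ on a subset of $(0,1)$ of infinite $dr/r$ measure. When $\nu_{j_*}$ is imaginary, this holds because the leading term is a nonzero periodic function of $\log r$. Therefore
\[
\|f\|_{L^p}^p\gtrsim\int_0^1|r^{1-n\delta}f_{j_*}(r)|^p\,\frac{dr}r=\infty\qquad\text{if }n\delta\ge1+\nu_\LL .
\]
This also completes the computation of $p_\LL$.

The other conditions in \eqref{range} come from flat space. Fix a unitary frame and a normal chart centered at a point $(1,y_0)$, and dilate them by $k^2$. Define $\iota_k:L^2(\R^n)\to L^2(X)$ by restricting to the ball of radius $k$, transplanting by the dilated chart, and multiplying by the first frame vector. For $f\in C_c^\infty(\R^n)$, \eqref{V} gives $\|\LL\iota_kf-\iota_k(-\Delta)f\|\to0$. It follows that $G(\LL)\iota_k-\iota_kG(-\Delta)\to0$ strongly when $G$ is a resolvent function. By the Stone-Weierstrass theorem, this holds for all $G\in C_0(\R)$.

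By Fatou's lemma, \eqref{fixed} then implies the same estimate on $\R^n$, for data with compact Fourier support away from the origin. Test it with $\hat f$ equal to the indicator function of each of the sets
\[
\{|\xi|\sim\lambda^{-1}\},\qquad\{|\xi|\sim\lambda\},\qquad\{\xi_1\sim\lambda,\ |\xi'|\le1\},\qquad\lambda\to\infty .
\]
The solution keeps its size, on a translate of the dual box, for times of order $\lambda^2$, $\lambda^{-1}$ and $\lambda$ respectively. These Knapp examples give $2/q\le n\delta$, $s\ge n\delta-1/q$ and $s\ge\delta+1/q$. \qed

\subsection{The proof of Corollary \ref{dirac}}
The curvature of a cone vanishes when one argument is $\partial_r$. So, after parallel transport along rays, the spin connection is pulled back from $Y$. By the Lichnerowicz formula, $\DD_0^2=\Delta_g+\frac14\mathrm{Scal}_g$, and $\mathrm{Scal}_g$ is homogeneous of degree $-2$. Hence $\LL=\DD^2-m^2$ is a realization as in Theorem \ref{homog}. We have $\Pi=\one_{(m,\infty)}(|\DD|)$, and $\A_m=|\DD|$ on its range. On the positive and negative spectral subspaces of $\DD$, the flow $e^{-it\DD}$ equals $e^{\mp it|\DD|}$. So the Dirac estimate is equivalent to \eqref{fixed}. It remains to show that $\nu_\LL=\mu_\DD-\frac12$.

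Squaring \eqref{D0} gives $P=(B-\frac12)^2$. We may therefore take $B\Theta_j=\mu_j\Theta_j$, with $\nu_j=|\mu_j-\frac12|$. Let $u\in\Dom\DD$ and $v=r^{1/2}u_j$. By \eqref{D0}, $(r^{-\mu_j}v)'\in r^{-\mu_j}L^2(dr)$. There are three cases.
\begin{itemize}
\item If $\mu_j>\frac12$, integration gives $v=O(r^{1/2})$ as $r\to0$. So $u_j$ is bounded, and $j$ is not singular.
\item If $\mu_j=\frac12$ or $\mu_j\le-\frac12$, then $\nu_j\notin(0,1)$, and $j$ is not singular.
\item If $|\mu_j|<\frac12$, then $\lim_{r\to0}r^{-\mu_j}v$ exists and is continuous in the graph norm of $\DD$. This is the limit \eqref{Dlim}, and on $\Dom\DD^2$ it equals $b_j^-$. Since $\Dom\DD^2$ is a core for $\DD$, the index $j$ is singular exactly when this limit is not identically zero on $\Dom\DD$.
\end{itemize}
If $B$ has no eigenvalue in $(-\frac12,\frac12)$, there is no singular index. The spectrum of $B$ is symmetric, so $\nu_\LL=\min_j|\mu_j-\frac12|=\mu_\DD-\frac12$.

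Suppose that some $|\mu_j|<\frac12$. Then the limits \eqref{Dlim} cannot all vanish on $\Dom\DD$. Otherwise, integration by parts would put $(1-\zeta)r^{\mu_j-\frac{n-1}2}\Theta_j$ in $\Dom\DD^*=\Dom\DD$, and for this section one of the limits is $1$. So $\mu_\DD$ is well defined, and $\nu_\LL=-(\frac12-\mu_\DD)$. \qed

\end{document}
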